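\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{glbi}{The Generalized Lower Bound Inequalities}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\grade}{grade}

\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\halfd}{\lfloor d/2 \rfloor}

\title{A generalized lower bound theorem for centrally symmetric spheres of even dimension}
\author{Claude}
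\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Stanley, centrally symmetric simplicial $d$-polytopes satisfy $g_r\geq \binom{d}{r}-\binom{d}{r-1}$ for all $r\leq d/2$. For centrally symmetric spheres this was known only when $r\leq 2$. We prove the inequality in the top degree for all centrally symmetric simplicial spheres of even dimension: in dimension $2k$, the boundary of the cross-polytope minimizes $g_k$. For centrally symmetric spheres of arbitrary dimension $d-1$ and every $r<d/2$, we also prove a sharp lower bound on a positive combination of $g_r,\ldots,g_{\halfd}$.
\end{abstract}

\section{Introduction}

The face numbers of a simplicial $(d-1)$-sphere are nonnegative linear combinations of its $g$-numbers $g_0,g_1,\ldots,g_{\halfd}$, so lower bounds on the $g$-numbers yield lower bounds on all face numbers at once. This paper concerns the $g$-numbers of {\em centrally symmetric} ({\em cs}) spheres. We determine the minimum of the last $g$-number over all cs spheres of any given even dimension. The model for results of this kind is the following theorem.

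\begin{glbi}
If $\Delta$ is a simplicial $(d-1)$-sphere, then $g_r(\Delta)\geq 0$ for all $1\leq r\leq d/2$.
\end{glbi}

For polytopes these inequalities were conjectured by McMullen and Walkup \cite{McMullen-Walkup} and proved by Stanley \cite{Stanley-gthm}; the cases of equality were determined by Murai and Nevo \cite{Murai-Nevo}. The extension to spheres came some forty years after Stanley's proof. It follows from the hard Lefschetz theorem for generic Artinian reductions of Stanley--Reisner rings, due to Adiprasito \cite{Adiprasito} and to Papadakis and Petrotou \cite{PP}; see also \cite{APP, Karu-Xiao}.

In the presence of central symmetry, the role of the simplex is played by the $d$-dimensional cross-polytope $\C^*_d$. Confirming a conjecture of Bj\"orner, Stanley \cite{Stanley-cs} showed in 1987 that $\C^*_d$ minimizes every $g$-number among cs simplicial $d$-polytopes. One expects convexity to be irrelevant here as well.

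\begin{conjecture}\label{conj:cs}
If $\Delta$ is a cs simplicial $(d-1)$-sphere, then $g_r(\Delta)\geq\binom dr-\binom d{r-1}$ for all $1\leq r\leq d/2$.
\end{conjecture}

The case $r=1$ just says that $\Delta$ has at least $2d$ vertices. The case $r=2$ was posed by Klee, Nevo, Novik, and Zheng \cite[Conjecture 8.1]{KNNZ}, who characterized the cs polytopes with minimal $g_2$. It was settled by Cruickshank, Jackson, and Tanigawa \cite{CJT}, and very recently Shi and Wang \cite{Shi-Wang} extended the characterization of equality to cs normal pseudomanifolds. These proofs rest on the rigidity theory of graphs and are specific to $g_2$. Novik and Zheng \cite{Novik-Zheng} studied equality in higher degrees for cs polytopes; see \cite{Novik-survey} for a survey of the area. As far as we know, there was no pair $(d,r)$ with $r\geq3$ for which Conjecture~\ref{conj:cs} had been established. The difficulty is that Stanley's argument needs a Lefschetz theorem for {\em symmetric} linear forms, while the Lefschetz theorem for spheres needs {\em generic} ones.

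Our main result proves the conjecture in the top degree whenever $d$ is odd. Throughout, a {\em homology sphere} means a homology sphere over $\F_2$. This class contains all simplicial spheres.

\begin{theorem}\label{main-thm}
Let $\Delta$ be a cs homology sphere of dimension $2k$, where $k\geq1$. Then
\[
g_k(\Delta)\ \geq\ \binom{2k+1}{k}-\binom{2k+1}{k-1}.
\]
\end{theorem}

The right-hand side is the Catalan number $\frac1{k+2}\binom{2k+2}{k+1}$. It is attained by $\partial\C^*_{2k+1}$ and, if $k\geq2$, by every sphere obtained from it by symmetric stacking. Together with \cite{CJT}, the theorem gives all of Conjecture~\ref{conj:cs} for spheres of dimension six.

Theorem~\ref{main-thm} is the last member of a family of inequalities valid in all dimensions. For a cs homology $(d-1)$-sphere $\Delta$, write
\[
\hat h_i:=h_i(\Delta)-\binom di \qquad\text{and}\qquad \hat g_i:=\hat h_i-\hat h_{i-1}.
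\]
In this notation Conjecture~\ref{conj:cs} asserts that $\hat g_r\geq0$. Note that $\hat g_{(d+1)/2}=0$ if $d$ is odd.

\begin{theorem}\label{general-thm}
Let $\Delta$ be a cs homology $(d-1)$-sphere, and let $1\leq r<d/2$. Then
\[
(d+1-r)\,\hat g_r+(r+1)\,\hat g_{r+1}+2\sum_{j=r+1}^{\halfd}(d+1-2j)\,\hat g_j\ \geq\ 0.
\]
In particular, $\hat g_k\geq 0$ if $d=2k+1\geq3$, and $\hat g_{k-1}+\hat g_k\geq0$ if $d=2k\geq4$.
\end{theorem}

All of these inequalities are sharp. We do not prove Conjecture~\ref{conj:cs} in the remaining degrees. For each $r<d/2$ we obtain it up to a factor of $\frac32(d+1-2r)$; see Corollary~\ref{cor:linear}.

Rather than prove a symmetric Lefschetz theorem, we exploit its failure. In characteristic $2$, symmetric linear forms force the Lefschetz map to have a large kernel. We join symmetric forms to generic ones by a polynomial family of linear forms with {\em matrix} coefficients. The matrices attached to two antipodal vertices need not commute, since these vertices do not span an edge. The determinant of the Lefschetz map is then a nonzero polynomial that vanishes to high order at the symmetric point, and its degree turns out to be controlled by the $g$-numbers of the vertex links. The theorems follow because the order of vanishing is at most the degree.

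Determinants of rigidity matrices and of Lefschetz maps, as functions of scalar parameters, were studied by White and Whiteley \cite{White-Whiteley} and by Larson, Novik, and Stapledon \cite{LNS}. Substituting matrices for scalars is a standard device in the theory of noncommutative rank, and our degree estimate is analogous to the classical bound on the degree of the Alexander polynomial of a knot in terms of its genus.

Section~2 collects background on spheres and their Stanley--Reisner rings. Section~3 bounds the ranks of Lefschetz maps for symmetric linear forms from above. In Section~4 we formulate the opposite estimate, Theorem~\ref{key-thm}, and derive our results from it. Sections~5--7 are devoted to the proof of Theorem~\ref{key-thm}, and Section~8 contains remarks and open problems.

\section{Preliminaries}

\subsection{Simplicial complexes and spheres}

We refer to \cite{Stanley-book} for undefined terms and for the standard facts recalled in this section. Let $\Delta$ be a finite simplicial complex with vertex set $V$. The {\em star} and the {\em link} of a face $\tau$ are $\st(\tau)=\{\sigma\in\Delta:\sigma\cup\tau\in\Delta\}$ and $\lk(\tau)=\{\sigma\in\st(\tau):\sigma\cap\tau=\emptyset\}$. For $v\in V$, the faces not containing $v$ form the subcomplex $\Delta\setminus v$.

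Suppose that $\dim\Delta=d-1$, and let $f_j(\Delta)$ be the number of $j$-dimensional faces. The {\em $h$-numbers} are given by
\[
\sum_{i=0}^d h_i(\Delta)z^{d-i}=\sum_{j=0}^d f_{j-1}(\Delta)(z-1)^{d-j},
\]
and we set $g_i(\Delta)=h_i(\Delta)-h_{i-1}(\Delta)$ for all $0\leq i\leq d$, where $h_{-1}=0$. If $\Delta$ is pure, then McMullen's formula \cite{McMullen-UBT, Swartz} states that $\sum_{v}h_i(\lk(v))=(i+1)h_{i+1}(\Delta)+(d-i)h_i(\Delta)$. Taking differences gives
\begin{equation}\label{eq:mcmullen}
\sum_{v\in V}g_r(\lk(v))=(r+1)\,g_{r+1}(\Delta)+(d+1-r)\,g_r(\Delta).
\end{equation}

We call $\Delta$ a {\em homology $(d-1)$-sphere} if the link of every face $\tau$, including $\tau=\emptyset$, has the $\F_2$-homology of a sphere of dimension $d-1-|\tau|$. Such a complex satisfies the Dehn--Sommerville relations $h_i=h_{d-i}$, and its vertex links are homology $(d-2)$-spheres. For every vertex $v$, the complexes $\Delta$, $\st(v)$, and $\Delta\setminus v$ have dimension $d-1$ and are Cohen--Macaulay over every field of characteristic $2$. Also, $h_i(\st(v))=h_i(\lk(v))$.

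A complex is {\em cs} if it is equipped with a simplicial involution $v\mapsto -v$ that fixes no nonempty face. We label its vertices as $V=\{\pm1,\ldots,\pm n\}$. By definition, $\{v,-v\}$ is never an edge. The boundary of the cross-polytope has $h_i(\partial\C^*_d)=\binom di$.

\subsection{Stanley--Reisner rings and the Lefschetz theorem}

For a commutative ring $L$, the {\em Stanley--Reisner ring} $L[\Delta]$ is the quotient of $L[x_v:v\in V]$ by the monomials whose supports are not faces of $\Delta$. Let $L$ be a field and let $\Delta$ be pure of dimension $d-1$. Linear forms $\Theta=(\theta_1,\ldots,\theta_d)$ are a {\em linear system of parameters} (l.s.o.p.) if and only if their restrictions to every facet are linearly independent. If $\Delta$ is Cohen--Macaulay over $L$, then every l.s.o.p.\ is a regular sequence, and $\dim_L(L[\Delta]/(\Theta))_i=h_i(\Delta)$.

From now until the end of Section~7, {\bf $\Delta$ is a cs homology $(d-1)$-sphere on $V=\{\pm1,\ldots,\pm n\}$}. We let
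\[
K:=\F_2(a_{i,v}:1\leq i\leq d,\ v\in V)\qquad\text{and}\qquad \ell:=\sum_{v\in V}x_v,
\]
where the $a_{i,v}$ are independent indeterminates. We use the Lefschetz theorem in the following form, which does not involve the symmetry of $\Delta$; see \cite{PP} and \cite[Theorem 1.2]{Karu-Xiao}.

\begin{theorem}[{\rm Papadakis--Petrotou, Karu--Xiao}]\label{HL}
Let $\theta_i=\sum_{v\in V}a_{i,v}x_v$ for $1\leq i\leq d$. For every $r\leq d/2$, multiplication by $\ell^{d-2r}$ is an isomorphism from $(K[\Delta]/(\Theta))_r$ to $(K[\Delta]/(\Theta))_{d-r}$.
\end{theorem}

Given a map $\pi:V\to V$ with $\pi(v)\in\{v,-v\}$ for all $v$, let $\Theta^\pi$ consist of the forms $\theta_i^\pi=\sum_{v}a_{i,\pi(v)}x_v$. Since $\pi$ is injective on each face, $\Theta^\pi$ is an l.s.o.p. We call $\Theta^\pi$ {\em generic} if $\pi$ is a bijection, and {\em symmetric} if $\pi(v)=\pi(-v)$ for all $v$. Two systems of the same kind differ by an automorphism of $K$ that permutes the indeterminates. Hence Theorem~\ref{HL} holds for every generic $\Theta^\pi$. For the same reason, if $\Theta^\pi$ is symmetric and $A=K[\Delta]/(\Theta^\pi)$, then the numbers
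\[
\rho(i,j):=\rank\big(\ell^{\,j-i}:A_i\to A_j\big),\qquad 0\leq i<j\leq d,
\]
do not depend on the choice of $\pi$.

\section{Lefschetz maps for symmetric linear forms}

In this section $\Theta=\Theta^\pi$ is symmetric and $A=K[\Delta]/(\Theta)$. Let $\alpha$ be the $K$-algebra automorphism of $K[\Delta]$ given by $\alpha(x_v)=x_{-v}$, and let $\nu=1+\alpha$. As $K$ has characteristic $2$, we have $\nu^2=0$. The forms $\theta_1,\ldots,\theta_d$ are fixed by $\alpha$, so $\nu$ acts on each of the rings $R^{(m)}:=K[\Delta]/(\theta_1,\ldots,\theta_m)$.

A linear form fixed by $\alpha$ can be written as $\eta=\sum_{c=1}^n b_c(x_c+x_{-c})$. Put $\eta^+=\sum_{c=1}^n b_cx_c$. Then
\begin{equation}\label{eq:norm}
\eta u=\nu(\eta^+u)\qquad\text{for every $u\in R^{(m)}$ with $\nu(u)=0$.}
\end{equation}
The next lemma is a characteristic $2$ version of Stanley's computation in \cite{Stanley-cs}. As is usual in Smith theory, Tate cohomology takes the place of the trace.

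\begin{lemma}\label{lem:tate}
For all $0\leq i\leq d$, the map $\nu:A_i\to A_i$ has rank $\hat h_i/2$.
\end{lemma}

\begin{proof}
For a graded vector space $W$ with an action of $\alpha$, let $H(W)=\ker\nu/\im\nu$. Since $\alpha$ fixes no nonempty face, it permutes the nonzero monomials of positive degree in $K[\Delta]$ without fixed points. Thus $H(R^{(0)})=K$, concentrated in degree $0$.

For $0\leq m<d$, multiplication by $\theta_{m+1}$ gives an $\alpha$-equivariant exact sequence
\[
0\to R^{(m)}(-1)\to R^{(m)}\to R^{(m+1)}\to0.
\]
By \eqref{eq:norm}, the first map induces zero on $H$. The long exact homology sequence therefore breaks into the short exact sequences
\[
0\to H(R^{(m)})_i\to H(R^{(m+1)})_i\to H(R^{(m)})_{i-1}\to0.
\]
By induction, $\dim H(A)_i=\binom di$. On the other hand, $\dim H(A)_i=h_i(\Delta)-2\rank(\nu|_{A_i})$.
\end{proof}

\begin{corollary}\label{cor:rank}
For all $0\leq i<j\leq d$, we have $\rho(i,j)\leq(\hat h_i+\hat h_j)/2$.
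\end{corollary}

\begin{proof}
The form $\ell$ is fixed by $\alpha$. By \eqref{eq:norm}, $\ell^{\,j-i}$ maps $\ker(\nu|_{A_i})$ into $\nu(A_j)$. By Lemma~\ref{lem:tate}, the first of these spaces has codimension $\hat h_i/2$ in $A_i$, and the second has dimension $\hat h_j/2$.
\end{proof}

\section{Proof of the main result}

Corollary~\ref{cor:rank} shows that the ranks $\rho(i,j)$ are small. Our key result says that they can be small only if the vertex links have large $g$-numbers. We prove it in Sections~5--7.

\begin{theorem}\label{key-thm}
Let $1\leq r<d/2$, and let $r=i_0<i_1<\cdots<i_m=d-r$ be integers. Then
\[
\sum_{v\in V}g_r(\lk(v))\ \geq\ 2\sum_{j=1}^m\big(h_r(\Delta)-\rho(i_{j-1},i_j)\big).
\]
\end{theorem}

Granting this, we deduce the theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{main-thm}]
For any $d$ and $1\leq r<d/2$, Corollary~\ref{cor:rank} and the Dehn--Sommerville relations give $\rho(r,d-r)\leq\hat h_r=h_r(\Delta)-\binom dr$. Hence Theorem~\ref{key-thm} with $m=1$, together with \eqref{eq:mcmullen}, yields
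\begin{equation}\label{eq:one-step}
(r+1)\,g_{r+1}(\Delta)+(d+1-r)\,g_r(\Delta)\ \geq\ 2\binom dr.
\end{equation}
Now let $d=2k+1$ and $r=k$. Then $g_{k+1}(\Delta)=0$, and so
\[
g_k(\Delta)\ \geq\ \frac2{k+2}\binom{2k+1}{k}=\binom{2k+1}k-\binom{2k+1}{k-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general-thm}]
Apply Theorem~\ref{key-thm} to the chain of all integers from $r$ to $d-r$. Since $\hat h_{d-r}=\hat h_r$, Corollary~\ref{cor:rank} gives
\[
\sum_{i=r+1}^{d-r}\rho(i-1,i)\ \leq\ \sum_{i=r+1}^{d-r}\frac{\hat h_{i-1}+\hat h_i}2=\sum_{i=r+1}^{d-r}\hat h_i.
\]
For $r<i\leq d-r$, the difference $\hat h_i-\hat h_r$ is the sum of the $\hat g_j$ with $r<j\leq\min\{i,d-i\}$. Therefore,
\begin{align*}
\sum_{v\in V}g_r(\lk(v))&\ \geq\ 2(d-2r)\binom dr-2\sum_{i=r+1}^{d-r}(\hat h_i-\hat h_r)\\
&\ =\ 2(d-2r)\binom dr-2\sum_{j=r+1}^{\halfd}(d+1-2j)\,\hat g_j.
\end{align*}
For $\partial\C^*_d$, the right-hand side of \eqref{eq:mcmullen} equals $2(d-2r)\binom dr$. Thus \eqref{eq:mcmullen} can be rewritten as
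\[
\sum_{v\in V}g_r(\lk(v))=2(d-2r)\binom dr+(r+1)\,\hat g_{r+1}+(d+1-r)\,\hat g_r,
\]
and the inequality follows. For $d=2k+1$ and $r=k$ it reads $(k+2)\hat g_k\geq0$. For $d=2k$ and $r=k-1$ it reads $(k+2)(\hat g_{k-1}+\hat g_k)\geq0$.
\end{proof}

Inequality \eqref{eq:one-step} also bounds the individual $g$-numbers below the top degree.

\begin{corollary}\label{cor:linear}
For all $1\leq r<d/2$,
\[
g_r(\Delta)\ \geq\ \frac{2}{2d+2-r}\binom dr\ \geq\ \frac{2}{3(d+1-2r)}\left(\binom dr-\binom d{r-1}\right).
\]
\end{corollary}

\begin{proof}
The second inequality holds because $\binom dr-\binom d{r-1}=\frac{d+1-2r}{d+1-r}\binom dr$ and $2d+2-r\leq3(d+1-r)$. For the first, we may assume that $g_r\leq\binom dr$. By \eqref{eq:one-step}, it suffices to show that $(r+1)g_{r+1}\leq(d+1)g_r$.

By Theorem~\ref{HL}, the numbers $g_0,\ldots,g_{r+1}$ are the first values of the Hilbert function of a standard graded algebra. By Macaulay's theorem \cite[Section II.2]{Stanley-book}, the first $g_j$ monomials of degree $j$ in the reverse lexicographic order, for $j\leq r+1$, form a set $X$ closed under taking divisors. As $g_r\leq\binom dr$, the monomials of degree $r$ in $X$ involve only the first $d+1-r$ variables, and hence so do those of degree $r+1$. Give each pair $(\mu,y\mu)$ of elements of $X$, where $\deg\mu=r$ and $y$ is a variable, a weight equal to the exponent of $y$ in $y\mu$. The total weight is $(r+1)g_{r+1}$, and the pairs with a given $\mu$ contribute at most $r+(d+1-r)=d+1$.
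\end{proof}

\section{Linear forms with matrix coefficients}

Let $\OO=K[t_v:v\in V]$ be a polynomial ring with one variable for each vertex. Let $e_1,e_2$ be the standard basis of $K^2$, and let $M=(K^2)^{\otimes n}$, with one tensor factor for each pair of antipodal vertices. Unlabeled tensor products are over $K$. For $1\leq c\leq n$, define idempotent endomorphisms $P_c$ and $P_{-c}$ of $\OO\otimes M$ by letting the matrices
\[
P_c=\begin{pmatrix}1&t_c\\0&0\end{pmatrix},\qquad
P_{-c}=\begin{pmatrix}1&0\\t_{-c}&0\end{pmatrix}
\]
act on the $c$-th factor. For $1\leq i\leq d$ and $v\in V$, put
\begin{equation}\label{eq:theta}
Q_{i,v}=a_{i,|v|}\,P_v+a_{i,-|v|}\,(1-P_v)\qquad\text{and}\qquad \theta_i=\sum_{v\in V}x_v\otimes Q_{i,v}.
\end{equation}
Thus the eigenvalues of $Q_{i,v}$ are fixed, and only its eigenspaces move with $t_v$. From now on, $\Theta=(\theta_1,\ldots,\theta_d)$ denotes the operators \eqref{eq:theta}. They act with degree one on $\OO[\Delta]\otimes M$, and they commute with multiplication by every $x_v$.

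\begin{lemma}\label{lem:commute}
The operators $\theta_1,\ldots,\theta_d$ commute with each other.
\end{lemma}

\begin{proof}
We have $[\theta_i,\theta_j]=\sum_{v,w}x_vx_w\otimes[Q_{i,v},Q_{j,w}]$. If $w\neq\pm v$, then $Q_{i,v}$ and $Q_{j,w}$ act on different tensor factors. If $w=v$, both are polynomials in $P_v$. If $w=-v$, then $x_vx_w=0$.
\end{proof}

Next we show that $\Theta$ behaves like an l.s.o.p.\ for {\em all} values of the variables $t_v$.

\begin{lemma}\label{lem:regular}
Let $L\supseteq K$ be a field, and assign arbitrary values in $L$ to the variables $t_v$. Let $\Gamma\subseteq\Delta$ be a $(d-1)$-dimensional subcomplex that is Cohen--Macaulay over $L$, and let $N=L[\Gamma]\otimes M$. Then $\Theta$ is a regular sequence on $N$, and $\dim_L(N/\Theta N)_j=2^nh_j(\Gamma)$ for all $j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:commute}, $N$ is a graded module over the polynomial ring $T=L[\mathbf x,\mathbf y]$, where $\mathbf x=(x_v)_{v\in V}$, $\mathbf y=(y_1,\ldots,y_d)$, and $y_i$ acts as $\theta_i$. It is finitely generated over $L[\mathbf x]$. We claim that it is also finitely generated over $L[\mathbf y]$.

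Restriction to facets embeds $N$, as a $T$-module, in $\bigoplus_F L[x_v:v\in F]\otimes M$, where $F$ runs over the facets of $\Gamma$. Fix $F$. The idempotents $P_v$ with $v\in F$ act on different tensor factors, so $L\otimes M$ has a basis of common eigenvectors. If $z$ is such an eigenvector, then $\theta_i$ acts on $L[x_v:v\in F]\otimes z$ as multiplication by $\sum_{v\in F}a_{i,\pm v}x_v$, where the signs depend on $z$ and $v$ but not on $i$. These $d$ linear forms in $d$ variables are linearly independent. Hence $L[x_v:v\in F]\otimes z$ is a cyclic $L[\mathbf y]$-module. Since $L[\mathbf y]$ is Noetherian, the claim follows.

Consequently, $N/(\mathbf x)N$ and $N/(\mathbf y)N$ are both finite-dimensional. The ideals $(\mathbf x)+\Ann N$ and $(\mathbf y)+\Ann N$ therefore have the same radical, namely the irrelevant ideal of $T$. The grade of an ideal $I$ on $N$ depends only on the radical of $I+\Ann N$, so
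\[
\grade((\mathbf y),N)=\grade((\mathbf x),N)=d.
\]
The last equality holds because $N$, as an $L[\mathbf x]$-module, is a direct sum of copies of $L[\Gamma]$. Finally, $d$ homogeneous elements of positive degree that generate an ideal of grade $d$ on $N$ form an $N$-regular sequence. (For these properties of grade, see \cite[Sections 1.2, 1.5, and 1.6]{Bruns-Herzog}.) The formula for the dimensions follows by comparing Hilbert series.
\end{proof}

Define the graded $\OO$-module
\[
\A:=(\OO[\Delta]\otimes M)\big/\,\Theta\,(\OO[\Delta]\otimes M).
\]
Each $\A_j$ is finitely generated over $\OO$, and its formation commutes with base change. By Lemma~\ref{lem:regular}, the fiber of $\A_j$ at every prime ideal of $\OO$ has dimension $2^nh_j(\Delta)$. A finitely generated module over a Noetherian domain with constant fiber dimension is projective, and finitely generated projective modules over a polynomial ring over a field are free by the Quillen--Suslin theorem \cite{Lam}. Thus $\A_j$ is free of rank $2^nh_j(\Delta)$. We fix a basis of each $\A_j$.

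Fix $1\leq r<d/2$. Since $h_r(\Delta)=h_{d-r}(\Delta)$, we may define the {\em Lefschetz determinant}
\[
D:=\det\big(\ell^{d-2r}:\A_r\to\A_{d-r}\big)\in\OO.
\]

\section{Two specializations}

We now show that the family $\Theta$ passes through both symmetric and generic linear forms. For $b\in K$, let $\A(b)$ be the graded $K$-vector space obtained from $\A$ by setting every $t_v$ equal to $b$.

\begin{lemma}\label{lem:zero}
For all $0\leq i<j\leq d$, the map $\ell^{\,j-i}:\A(0)_i\to\A(0)_j$ has rank $2^n\rho(i,j)$.
\end{lemma}

\begin{proof}
When all $t_v$ vanish, $P_c$ and $P_{-c}$ are the same diagonal matrix. Hence for each of the $2^n$ standard basis vectors $z$ of $M$, the subspace $K[\Delta]\otimes z$ is stable under $\Theta$, and $\Theta$ acts on it as a symmetric system $\Theta^\pi$. So $\A(0)$ is a direct sum of $2^n$ modules of the form $K[\Delta]/(\Theta^\pi)$ with $\Theta^\pi$ symmetric.
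\end{proof}

\begin{lemma}\label{lem:one}
The map $\ell^{d-2r}:\A(1)_r\to\A(1)_{d-r}$ is an isomorphism. Equivalently, $D(1,\ldots,1)\neq0$.
\end{lemma}

\begin{proof}
Set all $t_v=1$. Since $K$ has characteristic $2$, in the $c$-th factor we have
\[
P_c(e_1+e_2)=0\qquad\text{and}\qquad P_{-c}(e_1+e_2)=e_1+e_2.
\]
Thus the line spanned by $e_1+e_2$ is stable under both idempotents. The pair $(P_c,P_{-c})$ acts on this line as $(0,1)$, and on the quotient line as $(1,0)$.

Taking tensor products, we obtain a complete flag $0=M_0\subset M_1\subset\cdots\subset M_{2^n}=M$ that is stable under all $P_v$ and such that, on each quotient $M_q/M_{q-1}$, every pair $(P_c,P_{-c})$ acts as $(0,1)$ or as $(1,0)$. It follows that $\Theta$ acts on $K[\Delta]\otimes(M_q/M_{q-1})$ as a generic system $\Theta^\pi$. In particular, it acts as a regular sequence, so the exact sequence
\[
0\to K[\Delta]\otimes M_{q-1}\to K[\Delta]\otimes M_q\to K[\Delta]\otimes(M_q/M_{q-1})\to0
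\]
stays exact modulo $\Theta$. By Theorem~\ref{HL}, $\ell^{d-2r}$ is an isomorphism from degree $r$ to degree $d-r$ on the reduction of the last term. The statement follows from the five lemma by induction on $q$.
\end{proof}

\section{Completing the proof of Theorem~\ref{key-thm}}

It remains to bound the degree of $D$. The point is that, on the multiples of $x_v$, the variable $t_v$ can be removed by a change of basis in $M$.

\begin{proposition}\label{prop:degree}
For every vertex $v$, the degree of $D$ in the variable $t_v$ is at most $2^{n-1}g_r(\lk(v))$.
\end{proposition}

\begin{proof}
Write $t=t_v$ and $L=K(t_w:w\neq v)$, and extend scalars from $\OO$ to $L[t]$. Changing the $L[t]$-bases of $\A_r\otimes_\OO L[t]$ and $\A_{d-r}\otimes_\OO L[t]$ multiplies $D$ by a nonzero element of $L$. We may therefore compute the degree of $D$ in $t$ using any such bases.

Consider the exact sequence
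\begin{equation}\label{eq:deletion}
0\to x_vL[t][\Delta]\otimes M\to L[t][\Delta]\otimes M\to L[t][\Delta\setminus v]\otimes M\to0.
\end{equation}
On the last term $x_v$ acts as zero, so the action of $\Theta$ there does not involve $t$. By Lemma~\ref{lem:regular}, $\Theta$ is a regular sequence on this term, and hence \eqref{eq:deletion} stays exact modulo $\Theta$. The reduction of the last term is $C\otimes_LL[t]$, where $C$ is the quotient of $L[\Delta\setminus v]\otimes M$ by $\Theta$.

To describe the first term, write $M=K^2\otimes M'$, where $K^2$ is the $|v|$-th factor. Let $(e,e')=(e_1,e_2)$ if $v>0$, and $(e,e')=(e_2,e_1)$ if $v<0$. In both cases,
\[
f=e\qquad\text{and}\qquad f'=e'+te
\]
form a basis of $L[t]^2$ consisting of eigenvectors of $P_v$, with eigenvalues $0$ and $1$ in some order. Put $W=x_vL[\Delta]\otimes M'$. The first term of \eqref{eq:deletion} is then $\big((W\otimes f)\oplus(W\otimes f')\big)\otimes_LL[t]$. The variable $x_{-v}$ annihilates $W$, the operator $Q_{i,v}$ acts on each of $f$ and $f'$ by a scalar in $K$, and $Q_{i,w}$ acts only on $M'$ for $w\neq\pm v$. Hence the $L$-subspaces $W\otimes f$ and $W\otimes f'$ are stable under $\Theta$ and $\ell$. Let $B$ and $B'$ be their quotients by $\Theta$.

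Now $x_vL[\Delta]$ is isomorphic to $L[\st(v)](-1)$. Setting $t=0$ identifies $W\otimes f$ and $W\otimes f'$, together with the action of $\Theta$, with direct summands of $L[\st(v)](-1)\otimes M$. By Lemma~\ref{lem:regular}, $\Theta$ is a regular sequence on both. Since $\dim M'=2^{n-1}$, we obtain
\begin{equation}\label{eq:dimB}
\dim_LB_j=2^{n-1}h_{j-1}(\lk(v)).
\end{equation}
In summary, there is an exact sequence
\[
0\to(B\oplus B')\otimes_LL[t]\to\A\otimes_\OO L[t]\to C\otimes_LL[t]\to0
\]
that is compatible with multiplication by $\ell$.

We use this sequence to choose bases. Identify $L[\Delta\setminus v]$, as a vector space, with the span of the monomials of $L[\Delta]$ not divisible by $x_v$. For $j=r$ and $j=d-r$, take $L$-bases of $B_j$ and $B'_j$, along with elements of $L[\Delta\setminus v]_j\otimes M$ that lift an $L$-basis of $C_j$. Together they give an $L[t]$-basis of $\A_j\otimes_\OO L[t]$.

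Let $u$ be one of the chosen lifts in degree $r$. In $L[\Delta\setminus v]\otimes M$ there is a relation
\[
\ell^{d-2r}u=u'+\sum_{i=1}^d\theta_iu_i,
\]
where $u'$ is an $L$-linear combination of the chosen lifts in degree $d-r$, and $u_i\in L[\Delta\setminus v]\otimes M$. The difference $\ell^{d-2r}u-u'-\sum_i\theta_iu_i$, computed in the middle term of \eqref{eq:deletion}, lies in the first term. None of $u,u',u_i$ involves $t$, and $t$ enters $\theta_i$ only through $x_v\otimes P_v$. So this difference is a sum of terms of the form $\mu\otimes z$ and $\mu\otimes P_vz$, where $\mu$ is a monomial divisible by $x_v$ and $z\in L\otimes M$. As $e=f$ and $e'=f'-tf$, each such term belongs to
\[
(W\otimes f)+t\,(W\otimes f)+(W\otimes f').
\]
Therefore the matrix of $\ell^{d-2r}$, with its rows and columns grouped according to $B$, $B'$, $C$, has the form
\[
\begin{pmatrix}X&0&Y_0+tY_1\\0&X'&Y'\\0&0&Z\end{pmatrix},
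\]
where $X,X',Y_0,Y_1,Y',Z$ have entries in $L$.

The block $X$ has $\dim B_{d-r}$ rows and $\dim B_r$ columns. In a nonzero term of the expansion of the determinant, the first $\dim B_r$ columns use up $\dim B_r$ of these rows. Hence exactly $\dim B_{d-r}-\dim B_r$ factors of that term come from $Y_0+tY_1$. By \eqref{eq:dimB} and the Dehn--Sommerville relations for the homology $(d-2)$-sphere $\lk(v)$,
\[
\deg_tD\ \leq\ 2^{n-1}\big(h_{d-1-r}(\lk(v))-h_{r-1}(\lk(v))\big)=2^{n-1}g_r(\lk(v)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key-thm}]
Set all $t_v$ equal to a single variable $\varepsilon$, and let $\delta(\varepsilon)=D(\varepsilon,\ldots,\varepsilon)\in K[\varepsilon]$. By Lemma~\ref{lem:one}, $\delta\neq0$. By Proposition~\ref{prop:degree},
\begin{equation}\label{eq:degree}
\deg\delta\ \leq\ 2^{n-1}\sum_{v\in V}g_r(\lk(v)).
\end{equation}

For $1\leq j\leq m$, let $\Phi_j(\varepsilon)$ be the matrix of $\ell^{\,i_j-i_{j-1}}:\A_{i_{j-1}}\to\A_{i_j}$ after this substitution. Then $\delta=\det(\Phi_m\cdots\Phi_1)$ is the determinant of a square matrix of size $p=2^nh_r(\Delta)$. By the Cauchy--Binet formula, $\delta$ is a sum of products of $p\times p$ minors, one from each $\Phi_j$. By Lemma~\ref{lem:zero}, $\Phi_j(0)$ has rank $2^n\rho(i_{j-1},i_j)$.

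If a $p\times p$ matrix over $K[\varepsilon]$ has rank $q$ at $\varepsilon=0$, then constant row operations make $p-q$ of its rows divisible by $\varepsilon$. Thus every $p\times p$ minor of $\Phi_j$ vanishes at $0$ to order at least $p-2^n\rho(i_{j-1},i_j)$, and
\begin{equation}\label{eq:order}
\operatorname{ord}_0\delta\ \geq\ 2^n\sum_{j=1}^m\big(h_r(\Delta)-\rho(i_{j-1},i_j)\big).
\end{equation}
Since $\delta\neq0$, we have $\operatorname{ord}_0\delta\leq\deg\delta$. Comparing \eqref{eq:degree} with \eqref{eq:order} gives the theorem.
\end{proof}

This finishes the proofs of Theorems~\ref{main-thm} and~\ref{general-thm}.

\section{Concluding remarks and open problems}

\subsection{Intersecting families}

Already for Bier spheres, Theorem~\ref{main-thm} contains a case of the Erd\H{o}s--Ko--Rado theorem \cite{EKR}. Let $\mathcal F$ be a maximal intersecting family of subsets of $\{1,\ldots,2k+2\}$, and let $\mathcal F_k$ be the set of its members of size $k$. The sets not in $\mathcal F$ form a simplicial complex equal to its own Alexander dual. By \cite{BPSZ}, the Bier sphere of this complex is a cs $2k$-sphere with $g_k=\binom{2k+2}k-2|\mathcal F_k|$. For this sphere, Theorem~\ref{main-thm} says precisely that $|\mathcal F_k|\leq\binom{2k+1}{k-1}$.

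\subsection{The other $g$-numbers}

Our argument isolates a single $g$-number only when $d=2r+1$, for then the term $g_{r+1}$ in \eqref{eq:mcmullen} vanishes. In the other degrees one would like to work directly with the map $\ell:A_{r-1}\to A_r$ of Section~2, which is not square and so has no determinant.

\begin{question}\label{q:kernel}
Does every cs homology $(d-1)$-sphere $\Delta$ satisfy
\[
(d+1-2r)\big(h_{r-1}(\Delta)-\rho(r-1,r)\big)\ \leq\ r\,g_r(\Delta)\qquad\text{for all }1\leq r\leq d/2\,?
\]
\end{question}

A positive answer would imply Conjecture~\ref{conj:cs}. Indeed, Corollary~\ref{cor:rank} gives $h_{r-1}(\Delta)-\rho(r-1,r)\geq\binom d{r-1}-\hat g_r/2$, while $r\,g_r(\Delta)=(d+1-2r)\binom d{r-1}+r\,\hat g_r$. The inequality in Question~\ref{q:kernel} would thus yield $(d+1)\hat g_r\geq0$.

\subsection{The case of equality}

For $k=2$, equality in Theorem~\ref{main-thm} holds exactly for the spheres obtained from $\partial\C^*_5$ by symmetric stacking \cite{KNNZ, Shi-Wang}. For larger $k$, the description proposed for polytopes in \cite[Conjecture 8.6]{KNNZ} suggests the following.

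\begin{question}
Let $\Delta$ attain equality in Theorem~\ref{main-thm}, with $k\geq3$. Must $\Delta$ bound a centrally symmetric homology ball made of one cross-polytope $\C^*_{2k+1}$ and of simplices, all of whose faces of dimension at most $k+1$ lie in $\Delta$?
\end{question}

\end{document}
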